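# A one-paragraph proof of the Cigler–Zeng operator formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cigler and Zeng defined a $q$-analogue $H_n(x,s|q)$ of the Hermite polynomials as the moments of a family of Al-Salam–Chihara polynomials. Their main theorem is the formula $H_n(x,s|q)=(x-sD_q)^n1$. We prove it directly from the definitions by letting the operator act on the products $(x-a)(x-qa)\cdots(x-q^{k-1}a)$. The matching formula and the connection formula used by earlier arguments become corollaries. We also give a self-contained derivation of the $q$-Fibonacci and $q$-Lucas expansions of $H_n$, and of the generalized Touchard–Riordan formula.

## 1. The theorem and its earlier proofs

Let $q,s,a$ be indeterminates and $K=\mathbb Q(q,s,a)$. Write
$$
[k]=\frac{1-q^k}{1-q},\qquad [k]!=[1][2]\cdots[k],\qquad {n\brack k}=\frac{[n]!}{[k]!\,[n-k]!}.
$$
The $q$-derivative $D=D_q$ is the $K$-linear operator on $K[x]$ given by
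$$
Df(x)=\frac{f(x)-f(qx)}{(1-q)x},\qquad\text{so that}\qquad Dx^k=[k]x^{k-1}.
$$
As an operator, $x$ means multiplication by $x$. Put
$$
A=x-sD.
$$

Define $P_k=P_k(z;a)\in K[z]$ by $P_{-1}=0$, $P_0=1$ and
$$
P_{k+1}=(z-q^ka)P_k+s[k]P_{k-1}\qquad(k\ge0). \tag{1}
$$
Up to scaling, these are the Al-Salam–Chihara polynomials with one parameter zero, also called the continuous big $q$-Hermite polynomials. Since $P_k$ is monic of degree $k$, there is a unique linear functional $\mathcal F_a\colon K[z]\to K$ with $\mathcal F_a(P_k)=\delta_{k,0}$. Cigler and Zeng define their polynomials as its moments:
$$
H_n(a,s|q)=\mathcal F_a(z^n).
$$

**Theorem 1** (Cigler–Zeng [6, Theorem 4]). *For every $n\ge0$,*
$$
H_n(x,s|q)=(x-sD)^n1 .
$$

### Earlier proofs

I know of four routes to this theorem.

1. **Matchings** [6, §2]. A theorem of Ismail and Stanton [8, Theorem 6], based on Viennot's combinatorial theory of orthogonal polynomials, writes the moments as a sum over matchings. A recurrence for that sum then gives Theorem 1.

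2. **Continued fractions** [6, §3]. The generating function of $A^n1$ is expanded as a Stieltjes fraction, using a formula of Wall and an identity for discrete $q$-Hermite polynomials. It is then contracted to the Jacobi fraction belonging to (1).

3. **Rook placements.** As noted in [6], Varvak's method [13] identifies $A^n1$ with the sum over matchings. That sum must still be identified with the moments.

4. **Connection coefficients.** Kim and Stanton [11, §2] compute the same moments from a special case of the Askey–Wilson connection formula [1]. In our normalization it reads
$$
P_n(z;0)=\sum_{k=0}^n{n\brack k}a^{n-k}P_k(z;a). \tag{2}
$$
It gives $\mathcal F_a(P_n(z;0))=a^n$. Theorem 1 follows on combining this with the identity
$$
P_n(A;0)\,1=x^n, \tag{3}
$$
which Cigler and Zeng prove by induction for another purpose [6, proof of Theorem 5].

The fourth route is the shortest, but it needs a proof of (2) as well as of (3).

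### What is new

The contribution is the proof in Section 2. It consists of one subtraction and one induction, and that induction is no longer than the one needed for (3) alone. It uses no sums, $q$-binomial coefficients, generating functions, combinatorial models or quoted theorems.

Its ingredients have precedents. The products $e_k$ below and their derivative rule are classical, being the basis of the $q$-Taylor formula [10]. The key identity (5) is a one-parameter extension of (3). It could also be assembled from (3), the $q$-binomial theorem and the known expansion of big $q$-Hermite polynomials in $q$-Hermite polynomials [7]. The observation here is that (5) is immediate from (1), and that evaluating it at one point proves the theorem. To my knowledge this proof has not appeared before.

Sections 3 and 4 reprove known companion results. They are not needed for Theorem 1.

## 2. Proof of Theorem 1

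Let $e_{-1}=0$, $e_0=1$ and
$$
e_k(x)=(x-a)(x-qa)\cdots(x-q^{k-1}a).
$$
For $k\ge1$ we have
$$
e_k(x)=(x-q^{k-1}a)\,e_{k-1}(x),\qquad e_k(qx)=(q^kx-q^{k-1}a)\,e_{k-1}(x).
$$
Subtracting gives
$$
De_k=[k]e_{k-1}, \tag{4}
$$
which also holds for $k=0$. Therefore
$$
e_{k+1}=(x-q^ka)e_k=(A-q^ka)e_k+s[k]e_{k-1}.
$$
This is recurrence (1) with $A$ in place of $z$, so by induction
$$
P_k(A;a)\,1=e_k(x). \tag{5}
$$
The linear functional $f\mapsto\bigl(f(A)1\bigr)\big|_{x=a}$ thus sends $P_k$ to $e_k(a)=\delta_{k,0}$. Hence it is $\mathcal F_a$. Taking $f=z^n$ gives $H_n(a,s|q)=(A^n1)|_{x=a}$. Since $A^n1$ does not involve $a$, this is the theorem. $\qquad\blacksquare$

**Remarks.**

(a) The device is to keep the parameter $a$ separate from the variable $x$ on which $D$ acts, and to identify them only in the last step.

(b) The $P_k$ are monic with coefficients in $\mathbb Z[q,s,a]$, so the definition of $\mathcal F_a$ commutes with specializing the parameters. So does $D$, read as $x^k\mapsto(1+q+\dots+q^{k-1})x^{k-1}$. Theorem 1 therefore holds for all values of the parameters, including $s=0$, $q=0$, $q=1$ and other roots of unity.

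## 3. The inputs of the earlier proofs as corollaries

**Corollary 2.** *For every $f\in K[z]$,*
$$
f(z)=\sum_{k\ge0}\frac{\bigl(D^kf(A)1\bigr)\big|_{x=a}}{[k]!}\,P_k(z;a).
$$
*In particular, the connection formula (2) holds.*

*Proof.* By (4), $(D^ke_m)(a)=[k]!\,\delta_{k,m}$. By (5), the formula therefore holds for $f=P_m$, and by linearity it holds for all $f$. For $f=P_n(z;0)$, the case $a=0$ of (5) gives $f(A)1=x^n$, and the formula becomes (2). $\blacksquare$

A *matching* $m$ on $\{1,\dots,n\}$ is a set of disjoint edges $(i,j)$ with $i<j$. The edge $(i,j)$ *covers* the vertex $v$ if $i<v<j$. Two edges *cross* if they can be written $(i,j)$ and $(i',j')$ with $i<i'<j<j'$.

Let $w(m)$ be the number of crossings plus the number of pairs consisting of an edge and an unmatched vertex that it covers. Let $c(n,k,q)$ be the sum of $q^{w(m)}$ over the matchings on $\{1,\dots,n\}$ with $k$ unmatched vertices.

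**Corollary 3** (the case of [8, Theorem 6] used in [6]). *For every $n\ge0$,*
$$
H_n(x,s|q)=\sum_{k+2r=n}c(n,k,q)\,x^k(-s)^r .
$$

*Proof.* We use the insertion argument of [6, §2]. Take a matching on $\{1,\dots,n-1\}$ with $k$ unmatched vertices, and add the vertex $n$. If $n$ stays unmatched, $w$ does not change.

Otherwise $n$ is joined to an unmatched vertex $v$. Let $i$ be the number of unmatched vertices strictly between $v$ and $n$. Each value $0\le i<k$ occurs for exactly one $v$. The edges crossing $(v,n)$ are exactly those that covered $v$, so their contribution to $w$ is unchanged. The new edge covers $i$ unmatched vertices, so $w$ increases by $i$.

Adding a vertex therefore replaces $x^k$ by $x^{k+1}-s[k]x^{k-1}=Ax^k$. Hence the right-hand side is $A^n1$, and Theorem 1 applies. $\blacksquare$

## 4. The $q$-Fibonacci and $q$-Lucas expansions

Cigler's $q$-Fibonacci and $q$-Lucas polynomials [2, 3] are, for $n\ge0$,
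$$
F_{n+1}(x,s)=\sum_{j=0}^{\lfloor n/2\rfloor}q^{\binom{j+1}2}{n-j\brack j}s^jx^{n-2j},
$$
$$
L_n(x,s)=\sum_{j=0}^{\lfloor n/2\rfloor}q^{\binom j2}\frac{[n]}{[n-j]}{n-j\brack j}s^jx^{n-2j}.
$$
Here and below $[0]/[0]$ is read as $1$, and $\binom n{-1}=0$.

**Theorem 4** (Cigler–Zeng [6, Theorem 11]). *For every $n\ge0$,*
$$
\begin{aligned}
H_n(x,(q-1)s|q)
&=\sum_{i=0}^{\lfloor n/2\rfloor}\binom ni s^iL_{n-2i}(x,-s)\\
&=\sum_{i=0}^{\lfloor n/2\rfloor}\left(\binom ni-\binom n{i-1}\right)s^iF_{n+1-2i}(x,-s).
\end{aligned}
$$

The proof in [6] uses two Chebyshev inverse relations. It also quotes from [2, 3] that the sums defining $F_n$ and $L_n$ agree with certain operator expressions. Cigler gave further elementary treatments in [4, §4] and [5, §5].

The proof below needs only Theorem 1. It applies the subtraction from Section 2 to reciprocal products, and obtains both expansions from a single formula. At $x=0$, its final coefficient extraction is the one in Prodinger's derivation of the Touchard–Riordan formula [12].

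*Proof.* Put $B=x+(1-q)sD$. By Theorem 1, the left-hand side is $B^n1$. We work with formal Laurent series in $t$ over $K[x]$, on which $D$ and $B$ act coefficientwise.

**Step 1: generating functions.** For $j\ge1$ let
$$
g_j(x)=\frac1{(1-xt)(1-qxt)\cdots(1-q^{j-1}xt)}.
$$
Then $g_j(x)=(1-q^jxt)g_{j+1}(x)$ and $g_j(qx)=(1-xt)g_{j+1}(x)$. Subtracting gives
$$
Dg_j=t[j]\,g_{j+1}. \tag{6}
$$
Hence $(D^kg_{j+1})(0)=t^k[j+1]\cdots[j+k]$. Dividing by $[k]!$ gives the coefficient of $x^k$, and so the familiar expansion
$$
g_{j+1}=\sum_{k\ge0}{k+j\brack j}(xt)^k\qquad(j\ge0).
$$
Define
$$
u_j=(-st^2)^jq^{\binom{j+1}2}g_{j+1},\qquad U=\sum_{j\ge0}u_j .
$$
The sum converges formally because $t^{2j}$ divides $u_j$. Collecting the terms with $k+2j=n$ gives
$$
U=\sum_{n\ge0}F_{n+1}(x,-s)t^n,\qquad (1-st^2)U=\sum_{n\ge0}L_n(x,-s)t^n. \tag{7}
$$
For the second identity we used that, for $j\ge1$,
$$
q^j{k+j\brack j}+{k+j-1\brack j-1}
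=\frac{q^j[k+j]+[j]}{[k+j]}{k+j\brack j}
=\frac{[k+2j]}{[k+j]}{k+j\brack j}.
$$

**Step 2: a telescoping sum.** By (6) and the relation $g_j=(1-q^jxt)g_{j+1}$,
$$
\begin{aligned}
(1-tB+st^2)g_j&=(1-xt)g_j+st^2\bigl(g_j-(1-q^j)g_{j+1}\bigr)\\
&=(1-xt)\bigl(g_j+st^2q^jg_{j+1}\bigr).
\end{aligned}
$$
Thus $(1-tB+st^2)u_j=(1-xt)(u_j-u_{j+1})$ for $j\ge0$. Summing over $j$ gives
$$
(1-tB+st^2)U=(1-xt)u_0=1. \tag{8}
$$

**Step 3: a constant term.** Put $y=t^{-1}+st$, so that (8) reads $BU=yU-t^{-1}$. Writing $\operatorname{CT}$ for the constant term in $t$, we claim that
$$
B^n1=\operatorname{CT}\bigl(y^n(1-st^2)U\bigr). \tag{9}
$$
This is clear for $n=0$. Applying $B$ to the right-hand side gives
$$
\operatorname{CT}\bigl(y^{n+1}(1-st^2)U\bigr)-\operatorname{CT}\bigl(y^n(t^{-1}-st)\bigr).
$$
The second term vanishes, because
$$
y^n(t^{-1}-st)=-\frac{t}{n+1}\,\frac{d}{dt}\,y^{n+1}.
$$
So (9) holds by induction. Finally,
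$$
y^n=\sum_{i\ge0}\binom ni s^it^{2i-n},\qquad
y^n(1-st^2)=\sum_{i\ge0}\left(\binom ni-\binom n{i-1}\right)s^it^{2i-n}.
$$
By (7), grouping the factor $1-st^2$ in (9) with $U$ gives the Lucas expansion. Grouping it with $y^n$ gives the Fibonacci expansion. $\blacksquare$

**Remark.** The ordinary Fibonacci and Lucas polynomials $f_{n+1}(z,-s)$ and $l_n(z,-s)$, with $l_0=1$, have generating functions $1/(1-zt+st^2)$ and $(1-st^2)/(1-zt+st^2)$. So (7) and (8) also show that
$$
F_{n+1}(x,-s)=f_{n+1}(B,-s)1,\qquad L_n(x,-s)=l_n(B,-s)1.
$$
These are the operator definitions used in [6]. Theorem 4 is therefore proved under either definition.

**Corollary 5** (Josuat-Vergès [9]; Cigler–Zeng [6, Proposition 14]). *If $n=k+2r$ with $k,r\ge0$, then*
$$
\begin{aligned}
(1-q)^r\,c(n,k,q)
&=\sum_{j=0}^r(-1)^jq^{\binom j2}\frac{[k+2j]}{[k+j]}{k+j\brack j}\binom n{r-j}\\
&=\sum_{j=0}^r(-1)^jq^{\binom{j+1}2}{k+j\brack j}\left(\binom n{r-j}-\binom n{r-j-1}\right).
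\end{aligned}
$$

*Proof.* Take the coefficient of $x^ks^r$ in Theorem 4, using Corollary 3 on the left-hand side. $\blacksquare$

The case $k=0$ is the Touchard–Riordan formula for perfect matchings counted by crossings.
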